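\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sig}{\sigma}
\newcommand{\cls}{\operatorname{cls}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Two short proofs]{Two short proofs concerning uniformly recurrent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs, of a few lines each, of the two main results in
Glasner and Weiss' paper on uniformly recurrent subgroups (URS's).
(i) The lamplighter group has an ergodic measure preserving action with no
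minimal model. The reason is that in every compact model the fixed point sets
of the lamps have the finite intersection property.
(ii) Each URS $Z$ of a countable group $G$ is the stability system of a
topologically transitive system. One may take the one-point compactification
of $G/H$, for any $H\in Z$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a countable discrete group. By a {\em system} $(X,G)$ we mean an
action of $G$ by homeomorphisms on a nonempty compact metrizable space. The
system is {\em topologically transitive} if some orbit is dense, and
{\em minimal} if all orbits are. For $x\in X$ and $g\in G$ we write
$$
G_x=\{g\in G: gx=x\},\qquad F_g=\{x\in X: gx=x\}.
$$
The subgroups of $G$ form a closed subset $\Scal(G)$ of $\{0,1\}^G$, and
conjugation turns $\Scal(G)$ into a system. Its invariant probability measures
are the invariant random subgroups of \cite{AGV}. The topological counterparts
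were introduced by Glasner and Weiss \cite{GW}.

\begin{defn}
A closed invariant set $Z\subset\Scal(G)$ is a {\em uniformly recurrent
subgroup} (URS) if $(Z,G)$ is minimal, and a {\em topologically transitive
subgroup} (TTS) if $(Z,G)$ is topologically transitive.
\end{defn}

The first main result of \cite{GW} (Theorem 4.5 there) is that a certain
ergodic action of the lamplighter group has no minimal model. Free actions do
have such models, by a theorem of Weiss \cite{W} which has recently been
extended to nonsingular actions \cite{HZ}. The proof in \cite{GW} attaches a
URS to each minimal system, using the generic continuity of semicontinuous
maps. It then shows that this URS is the only minimal set in the orbit closure
of a stabilizer, and compares this with the stabilizers in the example, which
give a copy of the full shift. We keep the example and replace these steps by
one application of compactness.

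The second main result (\cite[Proposition 6.1]{GW}) realizes every URS as the
stability system of a topologically transitive system. The original proof
passes to the group $N_G(H)/H$ and invokes the theorem of Gao, Jackson and
Seward \cite{GJS} on the existence of free subshifts. Later work showed that
the system can even be chosen minimal: Elek \cite{E1} treated finitely
generated groups by means of the Lov\'asz local lemma, and Matte Bon and
Tsankov \cite{MT} treated all locally compact groups; see also \cite{E2}. The
shortest earlier proof known to us is the one for discrete groups in
\cite[Section 2]{MT}. It takes the Stone--\v{C}ech compactification of $G/H$,
controls the stabilizers of the added points by a three-coloring argument, and
then constructs a metrizable quotient.

We also compactify $G/H$, as do \cite{MT} and, trivially, the finite index case
in \cite{GW}. Our observation is that for the theorem of Glasner and Weiss the
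stabilizers of the added points need no control at all, so that it is enough to
add a single point. The proof uses no coloring and no choice beyond that of
$H$, and it applies to every TTS. We do not know of an earlier appearance of
either of our two arguments.

Section \ref{Sec1} recalls the definition of the stability system. In Section
\ref{Sec2} we prove the first result and in Section \ref{Sec3} the second. As a
complement, Section \ref{Sec3} ends with a short symbolic version of the
argument of \cite{MT} for the minimal case. No result from the papers just
cited is used in the proofs.

\section{Stability systems}\label{Sec1}

The following is \cite[Definition 1.3]{GW}.

\begin{defn}
For a system $(X,G)$, let $\phi:X\to\Scal(G)$ be the map $\phi(x)=G_x$, and let
$X_0$ be the set of points at which $\phi$ is continuous. The {\em stability
system} of $(X,G)$ is
$$
\Scal_X=\cls\phi(X_0).
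$$
\end{defn}

It can be computed from any dense set of continuity points.

\begin{prop}\label{dense}
If $D\subset X_0$ is dense in $X$, then $\Scal_X=\cls\phi(D)$.
\end{prop}

\begin{proof}
Each $x\in X_0$ is a limit of points of $D$, and $\phi$ is continuous at $x$.
Hence $\phi(D)\subset\phi(X_0)\subset\cls\phi(D)$. Now take closures.
\end{proof}

\section{Ergodic systems without minimal models}\label{Sec2}

A {\em model} of a probability measure preserving action $(\Om,\mu,G)$ is a
system $(X,G)$ with an invariant Borel probability measure $\nu$, such that
there is an equivariant measure preserving isomorphism between invariant conull
subsets of $(\Om,\mu)$ and $(X,\nu)$. The next example is
\cite[Example 4.4]{GW}.

\begin{exa}\label{ex}
The lamplighter group is $\Lb=\Lb_0\rtimes\langle\sig\rangle$. Here the normal
subgroup $\Lb_0$ is the direct sum of the groups $\langle a_n\rangle$,
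$n\in\Z$, of order two, and $\sig a_n\sig^{-1}=a_{n-1}$. Let $\Lb$ act on
$\Om=\{-1,0,1\}^\Z$, with $a_n$ changing the sign of the $n$-th coordinate and
$(\sig\om)(n)=\om(n+1)$. Let $\mu$ be the product measure under which each
coordinate takes the values $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. This measure is $\Lb$-invariant, and the action is
ergodic because the Bernoulli shift $\sig$ is ergodic.
\end{exa}

\begin{thm}\label{lamp}
The ergodic system $(\Om,\mu,\Lb)$ has no minimal model.
\end{thm}

\begin{proof}
Let $(X,\nu,\Lb)$ be any model. A point $\om\in\Om$ is fixed by $a_n$ exactly
when $\om(n)=0$. Since an equivariant bijection preserves stabilizers, the
closed sets $F_{a_n}\subset X$ satisfy
$$
\nu\Big(\bigcap_{n\in I}F_{a_n}\Big)=2^{-|I|}>0
\qquad\text{for every finite } I\subset\Z .
$$
By compactness the closed set $Y=\bigcap_{n\in\Z}F_{a_n}$ is nonempty. It is
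invariant, being the set of points fixed by the normal subgroup $\Lb_0$.
Finally $Y\ne X$, as $\nu(F_{a_0})=\frac12$. Thus $X$ is not minimal.
\end{proof}

\begin{rmk}
Metrizability of $X$ was not used. The same proof excludes a minimal model for
any action of a countable group having a normal subgroup which does not act
trivially almost everywhere, but each finite subset of which fixes pointwise a
set of positive measure.
\end{rmk}

\section{Realizing URS's as stability systems}\label{Sec3}

\begin{thm}\label{real}
Let $G$ be a countable group and let $Z\subset\Scal(G)$ be a URS, or more
generally a TTS. Then $Z=\Scal_X$ for some topologically transitive system
$(X,G)$.
\end{thm}

\begin{proof}
Choose $H\in Z$ whose conjugates are dense in $Z$. Let $X$ be the one-point
compactification $G/H\cup\{\infty\}$ of the countable discrete set $G/H$, or
$G/H$ itself if this set is finite. Then $X$ is compact and metrizable. The
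permutations of $G/H$ given by left multiplication extend to homeomorphisms of
$X$ fixing $\infty$, and $G/H$ is a dense orbit.

Each coset $gH$ is an isolated point of $X$, hence a continuity point of
$\phi$, and its stabilizer is $gHg^{-1}$. Proposition \ref{dense}, with
$D=G/H$, gives
$$
\Scal_X=\cls\{gHg^{-1}:g\in G\}=Z. \qedhere
$$
\end{proof}

\begin{rmk}
The system built in \cite{GW} also has $Z$ as a factor. To arrange this,
replace $X$ by the orbit closure $X'$ of $(H,H)$ in $X\times Z$. The point
$(gH,gHg^{-1})$ is the only point of this orbit in the open set
$\{gH\}\times Z$, so it is isolated in $X'$, and its stabilizer is $gHg^{-1}$.
Hence again $\Scal_{X'}=Z$. The projection $X'\to Z$ is a factor map. It agrees
with $\phi$ on the dense orbit, and therefore at every continuity point of
$\phi$.
\end{rmk}

\begin{rmk}
Theorem \ref{real} holds for every locally compact second countable group $G$,
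with $\Scal(G)$ the Chabauty space of closed subgroups. Indeed $G/H$ is then
locally compact and second countable, so its one-point compactification $X$
(or $G/H$ itself, if compact) is a metrizable space on which $G$ acts
continuously. The orbit $G/H$ is open and dense in $X$. On it $\phi$ is the map
$gH\mapsto gHg^{-1}$, which is continuous because conjugation is a continuous
action on $\Scal(G)$. So Proposition \ref{dense} applies as before.
\end{rmk}

This completes the proofs of the two results of \cite{GW}. When $G/H$ is
infinite, the system in the proof of Theorem \ref{real} is not minimal.
Minimality, which was left open in \cite[Problem 6.2]{GW}, is supplied by the
next theorem, due to Matte Bon and Tsankov \cite{MT}. We include a proof for
completeness. The coloring is theirs and goes back to Ellis' theorem
\cite{El} that $G$ acts freely on $\beta G$. Recording the colors in a shift
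space, as Elek does in \cite{E2}, removes the need for the Stone--\v{C}ech
compactification and for the passage to a metrizable quotient.

\begin{thm}[Matte Bon--Tsankov]\label{min}
For every URS $Z$ of a countable group $G$ there is a minimal system $(X,G)$ on
which $\phi$ is continuous and $\phi(X)=Z$. In particular $\Scal_X=Z$.
\end{thm}

\begin{proof}
Fix $H\in Z$. For each $g\in G$ choose $c_g:G/H\to\{0,1,2\}$ such that
$$
c_g(gs)=c_g(s)\iff gs=s \qquad (s\in G/H).
$$
To do so, alternate the colors $0$ and $1$ along each
$\langle g\rangle$-orbit, giving the color $2$ to the last point of each finite
cycle. Let $G$ act on $\{0,1,2\}^{G\times G}$ by $(hy)(g,t)=y(g,th)$. Put
$y_s(g,t)=c_g(ts)$, so that $hy_s=y_{hs}$, and let
$Y=\cls\{y_s:s\in G/H\}$.

For $g\in G$ consider the clopen set $U_g=\{y\in Y: y(g,g)=y(g,e)\}$. It
contains the fixed point set $F_g\subset Y$, since $(gy)(g,e)=y(g,g)$.
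Conversely, if $y_s\in U_g$ then $gs=s$, so $y_s\in F_g$. Such points are dense
in $U_g$ and $F_g$ is closed, whence $F_g=U_g$.

The $g$-th coordinate of $\phi:Y\to\{0,1\}^G$ is the indicator function of
$F_g$, so $\phi$ is continuous. Also $G_{y_s}=G_s$, because $y_s\in U_g$ if and
only if $gs=s$. Hence $\phi(Y)=\cls\{gHg^{-1}:g\in G\}=Z$. If $X$ is any
minimal subsystem of $Y$, then $\phi(X)$ is a nonempty closed invariant subset
of $Z$, and so equals $Z$.
\end{proof}

\end{document}
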